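\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Sharp Normal Approximation\\ in Geometric Probability}
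\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_\la$ be a sum of stabilizing scores over a marked Poisson process of intensity $\la$ in $\R^d$. Suppose the scores have a moment of order $p>2$ and the radius of stabilization has tail $O(t^{-\gamma})$. We determine exactly for which $q>2$ these hypotheses imply a normal approximation bound $C\la(\Var T_\la)^{-q/2}$ in the Kolmogorov distance. When the variance is of order $\la$, the rate $\la^{-1/2}$ holds for $p>3$ and $\gamma\ge d(1+3/(2p))$, and the central limit theorem holds for $\gamma>dp/(2p-2)$. Examples, in which the score may depend on $\la$, show that neither range can be enlarged.
\end{abstract}

\section{Introduction}

Many statistics of random point sets are sums of scores, one for each point, in which each score is determined by the configuration within a random distance called the {\em radius of stabilization}. How close such a sum is to normal should depend on the number $p$ of moments of a score and on the exponent $\gamma$ in the tail of the radius. For Poisson input, we find this dependence exactly.

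Two methods have supplied rates of convergence. The first uses dependency graphs and goes back to Avram and Bertsimas \cite{AB}. With it, Penrose and Yukich \cite{PY} bounded the Kolmogorov distance by $C(\log\la)^{dq}\la(\Var T_\la)^{-q/2}$ for exponentially stabilizing scores, where $2<q\le3$ and $q<p$. For polynomial tails they needed $p>3$ and $\gamma>d(150+6/p)$, and obtained a rate slower than $\la^{-1/2}$ by a power of $\la$. Similar logarithmic and polynomial losses appear in the Wasserstein bounds of Cong, Xia and Yukich \cite{CXY} for dependent input.

The second method uses the second-order Poincar\'e inequalities of Last, Peccati and Schulte \cite{LPS}. For variance of order $\la$, Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} reached the rate $\la^{-1/2}$ under exponential stabilization and more than four moments, with the moments controlled after the insertion of several extra points. Trauthwein \cite{Tr} allowed difference operators with moments of order $r\in(2,4]$, which in this setting leads to the Kolmogorov rate $\la^{-(1-2/r)}$. Most recently, Trauthwein and Yukich \cite{TY} obtained $\la^{-1/2}$ under five moments and a localization condition which, for power tails in $\R^d$, asks for an exponent above $240d$. Both of their conditions again involve extra points.

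We keep the framework of \cite{PY} and go beyond these results in three respects. First, we remove the logarithm from the main theorem of \cite{PY} without adding any hypothesis. In particular $3+\eps$ moments give the rate $\la^{-1/2}$. Second, we prove the same bound under slowly decaying tails. For scores with all moments, $\gamma>d$ gives the rate $\la^{-1/2}$ and $\gamma>d/2$ gives a central limit theorem. Third, we show that our range of $(p,\gamma,q)$ is the exact one, boundary cases included.

The small values of $\gamma$ are possible for the following reason. Whether a point has radius larger than $t$ can be decided within distance $t$ of it, and so points with very large radii cannot form large clusters (Lemma \ref{count}). Once the points are sorted by radius, $T_\la$ becomes a sum with local dependence on many scales, a structure studied by Fischer \cite{Fi}. We treat it with a multiscale form of the decomposition of Barbour, Karo\'nski and Ruci\'nski \cite{BKR}. As in Chen and Shao \cite{CS}, we reach the Kolmogorov distance through a concentration inequality. Ours rests on the observation, due to Mattner \cite{Ma}, that Wasserstein bounds for two independent variables give Kolmogorov-type control of their sum with no loss. Jirak \cite{Ji} has recently combined dyadic chaining, Mattner's inequality and concentration to obtain sharp results for stationary sequences.

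\section{General results}\label{gen}

Let $d\ge1$, let $\kappa$ be a bounded probability density on $\R^d$ with compact support $A$, and let $(\MM,\F_\MM,P_\MM)$ be a probability space of marks. For $\la\ge1$, let $\Po_\la$ be a Poisson process on $\R^d\times\MM$ with intensity $\la\kappa(x)\,dx\times P_\MM(ds)$, and let $A_\la\subset A$ be a Borel set. We regard a marked point as a point of $\R^d$ carrying a mark. Translations, dilations and intersections with subsets of $\R^d$ act on locations only. The closed Euclidean ball is written $B_r(x)$.

A {\em score} is a measurable real function $\xi((x,s);\X)$ of a marked point and a finite marked set $\X$, the point being added to $\X$ if it is absent. Put
\[
\xi_\la((x,s);\X):=\xi\big((x,s);x+\la^{1/d}(\X-x)\big).
\]
Let $U$ be a mark with law $P_\MM$, independent of $\Po_\la$. The next two definitions are those of \cite{PY}, with the constant made explicit.

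\begin{defn}
A finite random variable $R=R(x,\la)$ is a {\em radius of stabilization} at $x\in A_\la$ if, with $B:=B_{\la^{-1/d}R}(x)$,
\[
\xi_\la\big((x,U);(\Po_\la\cap B)\cup\X\big)=\xi_\la\big((x,U);\Po_\la\cap B\big)
\]
for every finite marked set $\X\subset A\setminus B$. The score is {\em polynomially stabilizing of order} $\gamma>0$ if there are such radii and a constant $K$ with
\begin{equation}\label{stab}
\sup_{x\in A_\la}P[R(x,\la)>t]\le Kt^{-\gamma},\qquad t\ge1,
\end{equation}
for all $\la\ge1$. It is {\em exponentially stabilizing} if $t^{-\gamma}$ can be replaced by $e^{-t/K}$.
\end{defn}

\begin{defn}
The score has a {\em moment of order} $p$ if for some $K$ and all $\la\ge1$,
\begin{equation}\label{mom}
\sup_{x\in A_\la}\E|\xi_\la((x,U);\Po_\la)|^p\le K.
\end{equation}
\end{defn}

Given a bounded Borel function $f$ on $A$, set
\[
T_\la:=\sum_{(x,s)\in\Po_\la\cap A_\la}f(x)\,\xi_\la((x,s);\Po_\la).
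\]
Whenever $\Var T_\la>0$, let
\[
\Delta_\la:=\sup_{t\in\R}\left|P\left[\frac{T_\la-\E T_\la}{(\Var T_\la)^{1/2}}\le t\right]-\Phi(t)\right|,
\]
where $\Phi$ is the standard normal distribution function. Define
\begin{equation}\label{qstar}
q^*=q^*(p,\gamma):=\frac{p(d+2\gamma)+2(d-\gamma)_+}{d(p+1)}.
\end{equation}
For $p>2$ this is continuous and strictly increasing in $\gamma$. It takes the values $2$, $3$ and $p$ at $\gamma=dp/(2p-2)$, $\gamma=d(1+3/(2p))$ and $\gamma=dp/2$, respectively.

\begin{theo}\label{main}
Let $p>2$, $\gamma>0$ and $q>2$ satisfy
\begin{equation}\label{range}
q\le3,\qquad q<p,\qquad q\le q^*(p,\gamma).
\end{equation}
If \eqref{stab} and \eqref{mom} hold at a given $\la\ge1$ and $\Var T_\la>0$, then
\begin{equation}\label{rate}
\Delta_\la\le C\la(\Var T_\la)^{-q/2},
\end{equation}
where $C$ depends only on $d,p,\gamma,q,K,\|\kappa\|_\infty,\diam A$ and $\|f\|_\infty$. In particular, for an exponentially stabilizing score with a moment of order $p$, \eqref{rate} holds for every $q\in(2,3]$ with $q<p$.
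\end{theo}

In the usual case of variance of order $\la$, this reads as follows.

\begin{coro}\label{cor}
Suppose $\xi$ has a moment of order $p>2$ and is polynomially stabilizing of order $\gamma$, and that $\liminf_{\la\to\infty}\la^{-1}\Var T_\la>0$.
\begin{enumerate}
\item[(i)] If $p>3$ and $\gamma\ge d(1+3/(2p))$, then $\Delta_\la=O(\la^{-1/2})$.
\item[(ii)] If $\gamma>dp/(2p-2)$, then $\Delta_\la\to0$ at a polynomial rate.
\end{enumerate}
\end{coro}

Each of the three conditions in \eqref{range} is necessary.

\begin{theo}\label{sharp}
Let $p>2$ and $\gamma>0$. Take $A=[0,1]^d$, $\kappa=f=1$ on $A$, and marks uniform on $[0,1]$. There are $K<\infty$ and $c>0$ with the following property. In each case below, for every large $\la$ with $\la^{1/d}\in\Z$, some score satisfies \eqref{stab} and \eqref{mom} at $\la$ with $A_\la=A$, has $\la/2\le\Var T_\la\le2\la$, and has
\begin{enumerate}
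\item[(a)] $\Delta_\la\ge c\la^{-1/2}$;
\item[(b)] $\Delta_\la\ge K'\la^{1-p/2}$, if $p\le3$ and $K'$ is any constant given in advance;
\item[(c)] $\Delta_\la\ge c\min(1,\la^{1-q^*/2})$, if $q^*<\min(p,3)$.
\end{enumerate}
Moreover, if $q>2$ violates \eqref{range}, then there are a single score $\xi$ and sets $(A_\la)_{\la\ge1}$, satisfying \eqref{stab} and \eqref{mom} for all $\la$, for which no constant $C$ makes \eqref{rate} true for all $\la$.
\end{theo}

\noindent{\bf Remarks}
\begin{enumerate}
\item No translation invariance or continuity is assumed, and the hypotheses concern the insertion of one point only.

\item Theorem \ref{main} does not contain the results of \cite{LSY,TY}, which apply in general metric spaces. The first also covers binomial input, and the second does not require a radius of stabilization. When $\Var T_\la=o(\la)$, the bound $C\la^{1/2}/\Var T_\la$ of \cite{TY} is smaller than \eqref{rate} where it applies.

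\item The scores in Theorem \ref{sharp}(b),(c) depend on $\la$, and the last assertion of that theorem uses the freedom to vary $A_\la$. We do not claim that one translation invariant score with $A_\la\equiv A$ attains the lower bounds in (b) and (c).

\item The exponent $d/2$ also occurs for finitary codings of i.i.d.\ fields, where a coding radius with a moment of that order preserves informational variance \cite{HP,Ga}. For finitary factors, which are a lattice analogue of our setting, the central limit theorem of \cite{BKP} assumes a moment of order above $2d$.
\end{enumerate}

\section{Applications}

Corollary \ref{cor} removes the factor $(\log\la)^{3d}$ from every application in Section 3 of \cite{PY}, with nothing further to check. For several of those the rate $\la^{-1/2}$ is already known \cite{LPS,LSY}, so we give two examples with heavy tails instead. In both, $A_\la=A=[0,1]^d$ and $\kappa=f=1$ on $A$. Regarding $T_\la$ as a function of $\Po_\la$, we use the bound
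\begin{equation}\label{fock}
\Var T_\la\ge\la\int_A\big(\E[T_\la(\Po_\la\cup\{(x,U)\})-T_\la(\Po_\la)]\big)^2dx,
\end{equation}
which follows by keeping the first term in the Fock space expansion of the variance \cite{LP}.

\subsection{Negative powers of nearest neighbor distances}

Let $0<\alpha<d/2$ and $\xi(x;\X):=\operatorname{dist}(x,\X\setminus\{x\})^{-\alpha}$, with value $0$ if there is no other point. The variable $R:=\la^{1/d}\min(\operatorname{dist}(x,\Po_\la),\sqrt d)$ is a radius of stabilization, and $P[R>t]\le e^{-ct^d}$. Since $P[\la^{1/d}\operatorname{dist}(x,\Po_\la)\le t]\le Ct^d$, the score has moments of all orders $p<d/\alpha$. Inserting a point lowers no score, and the new point has mean score at least $c$. Thus \eqref{fock} gives $\Var T_\la\ge c\la$, and Theorem \ref{main} yields the following.

\begin{theo}
If $\alpha<d/3$, then $\Delta_\la=O(\la^{-1/2})$. If $d/3\le\alpha<d/2$, then $\Delta_\la=O(\la^{1-d/(2\alpha)+\eps})$ for every $\eps>0$.
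\end{theo}

For $\alpha\ge d/4$ this score has no fourth moment.

\subsection{Interaction ranges with heavy tails}

Let the marks be radii, with $P[U>t]=O(t^{-\gamma})$, and let
\[
\xi((x,s);\X):=\psi\big(s,\operatorname{card}(\X\cap B_s(x))\big),
\]
where $\psi$ is measurable, bounded, strictly positive and nondecreasing in its second argument. Then $R=U$ is a radius of stabilization, \eqref{mom} holds for all $p$, and \eqref{fock} gives $\Var T_\la\ge\la(\E\psi(U,1))^2$. Taking $p$ large, we obtain $\Delta_\la=O(\la^{-1/2})$ if $\gamma>d$. If $d/2<\gamma\le d$, we obtain $\Delta_\la=O(\la^{1/2-\gamma/d+\eps})$ for every $\eps>0$.

\section{Proof of Theorems}

\subsection{A CLT for sums over dyadic cubes}

For $k\ge0$, let $\D_k$ be the set of cubes $2^k(z+[0,1)^d)$, $z\in\Z^d$. A cube $Q\in\D_k$ has {\em level} $k$ and volume $|Q|=V_k:=2^{kd}$. For odd $j$, let $jQ$ be the concentric half-open cube with $j$ times the side. Suppose independent random elements are attached to the cubes of $\D_0$, and let $\F(D)$ be the $\sigma$-field generated by those in $D$. Conditional laws given $\F(D)$ are obtained by integrating out the other elements.

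For independent variables $\zeta_i$ we use the inequalities of Rosenthal \cite{Ro} and of von Bahr and Esseen \cite{BE}:
\begin{align}
\Big\|\sum\zeta_i\Big\|_s&\le C_s\Big(\sum\E\zeta_i^2\Big)^{1/2}+C_s\Big(\sum\E|\zeta_i|^s\Big)^{1/s}&&(\E\zeta_i=0,\ s\ge2),\label{R1}\\
\Big\|\sum\zeta_i\Big\|_s&\le C_s\sum\E\zeta_i+C_s\Big(\sum\E\zeta_i^s\Big)^{1/s}&&(\zeta_i\ge0,\ s\ge1),\label{R2}\\
\E\Big|\sum\zeta_i\Big|^s&\le2\sum\E|\zeta_i|^s&&(\E\zeta_i=0,\ 1\le s\le2).\label{R3}
\end{align}
Each $\D_k$ splits into $j^d$ classes within which the cubes $jQ$ are disjoint. To estimate a sum of $\F(jQ)$-measurable variables {\em by coloring} means to apply one of these inequalities to each class at each level, and then to add the norms.

Fix an integer $n\ge0$ and numbers $\delta\in(0,1]$ and $K_0,\Gamma,\la\ge1$. In this subsection all dyadic cubes have level at most $n$, and constants depend only on $d,\delta,K_0$. Let $(Z_Q)$ be centered variables such that $Z_Q$ is $\F(3Q)$-measurable. Assume that at each level $k$ all but at most $K_0\la/V_k$ of them vanish identically, and that
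\begin{equation}\label{Z}
\E|Z_Q|\le K_0\Gamma|Q|^{-\delta},\qquad \E Z_Q^2\le K_0|Q|^{1-\delta},\qquad \E|Z_Q|^3\le K_0\Gamma|Q|^{1-\delta}.
\end{equation}
Put $S:=\sum_QZ_Q$, assume $v:=\Var S>0$, and let $L:=\Gamma\la v^{-3/2}$.

\begin{prop}\label{dyadic}
There are $c_1\in(0,1]$ and $C<\infty$ such that, if $V_n\le c_1v$, then
\begin{equation}\label{kol}
\sup_z|P[S\le z]-\Phi(z/\sqrt v)|\le CL,
\end{equation}
and for all $b,b'\in\D_n$, $z\in\R$ and $h>0$,
\begin{equation}\label{conc}
P\big[\,|S-z|\le h\mid\F(11b\cup11b')\big]\le C(h/\sqrt v+L).
\end{equation}
\end{prop}

The proof uses three lemmas, none of which requires $V_n\le c_1v$.

\begin{lemm}\label{block}
Let $Y$ be the sum of $Z_{Q'}$ over any family of cubes $Q'\subset9Q$ with $|Q'|\le|Q|$. Then $\E Y^2\le C|Q|$ and $\E(|Y|-|Q|^{1/2+\delta/3})_+^3\le C\Gamma|Q|$.
\end{lemm}

\begin{proof}
Put $V=|Q|$. At level $j$ there are at most $9^dV/V_j$ terms. Their second moments sum to at most $CVV_j^{-\delta}$, and their third absolute moments to at most $C\Gamma VV_j^{-\delta}$. The first claim follows by coloring.

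Write $Y=Y'+Y''$, where $Y'$ is the sum of the centered versions of $Z_{Q'}\1\{|Z_{Q'}|\le V^{1/2}\}$. By coloring and \eqref{R1}, $\|Y'\|_s\le C_sV^{1/2}$ for all $s\ge2$. Taking $s$ large gives $\E(|Y'|-V^{1/2+\delta/3})_+^3\le C$. The variances of the terms of $Y''$ at level $j$ sum to at most
\[
CV_j^{-\delta}\min(V,\Gamma V^{1/2})\le CV_j^{-\delta}(\Gamma V)^{2/3}.
\]
Hence \eqref{R1} gives $\|Y''\|_3\le C(\Gamma V)^{1/3}$.
\end{proof}

Let $\NN$ be a standard normal variable, and let $d_W$ be the Wasserstein distance of order one.

\begin{lemm}\label{stein}
Suppose $F:\R\to\R$ has a Lipschitz derivative, and that for all $b\in\D_n$ and $t,t'\in\R$,
\begin{equation}\label{Lam}
\E\big[\,|F'(S+t)-F'(S+t')|\mid\F(11b)\big]\le\Lambda|t-t'|.
\end{equation}
Then $|\E[SF(S)-vF'(S)]|\le C\Lambda\Gamma\la$. In particular, $d_W(S,\sqrt v\NN)\le C\Gamma\la/v$.
\end{lemm}

\begin{proof}
Define
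\[
J_Q:=\sum_{\substack{Q'\subset5Q\\|Q'|=|Q|}}Z_{Q'},\qquad
Y_Q:=\sum_{\substack{Q'\subset5Q\\|Q'|\le|Q|}}Z_{Q'},\qquad
W_Q:=\sum_{Q'\supsetneq Q}J_{Q'},\qquad
I_Q:=\sum_{Q'\subsetneq Q}Z_{Q'}.
\]
Define $\tilde J_Q,\tilde Y_Q,\tilde W_Q$ in the same way with $9$ in place of $5$. If $Z_{Q'}$ does not occur in $Y_Q+W_Q$, then $3Q'\cap3Q=\emptyset$. So $S-Y_Q-W_Q$ is independent of $\F(3Q)$. Likewise $S-\tilde Y_Q-\tilde W_Q$ is independent of $\F(7Q)$. In particular,
\[
\E[SF(S)]=\sum_Q\E\big[Z_Q\{F(S)-F(S-W_Q-Y_Q)\}\big].
\]
Telescoping from level $n$ downwards gives
\[
F(S)-F(S-W_Q)=\sum_{Q'\supsetneq Q}\{F(S-W_{Q'})-F(S-W_{Q'}-J_{Q'})\}.
\]
The summand does not depend on $Q$, so we may sum over $Q\subsetneq Q'$ before taking absolute values. This yields
\begin{equation}\label{tele}
\begin{split}
\E[SF(S)]=\sum_Q\E\big[&Z_Q\{F(S-W_Q)-F(S-W_Q-Y_Q)\}\\
&+I_Q\{F(S-W_Q)-F(S-W_Q-J_Q)\}\big].
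\end{split}
\end{equation}
Let $G_Q:=Z_QY_Q+I_QJ_Q$, which is $\F(7Q)$-measurable. For $F(w)=w$, \eqref{tele} says that $v=\sum_Q\E G_Q$. Put
\[
a_Q:=\sum_{\substack{Q'\subset9Q\\|Q'|=|Q|}}|Z_{Q'}|,\qquad
y_Q:=a_Q+|Y_Q|+|\tilde Y_Q|+|I_Q|,\qquad
w_Q:=\sum_{Q'\supsetneq Q}a_{Q'},
\]
and $H_Q:=a_Qy_Q\ge|Z_QY_Q|+|I_QJ_Q|$. If $Q\subset b\in\D_n$, all these variables indexed by $Q$ are $\F(11b)$-measurable. Conditioning on $\F(11b)$ and using \eqref{Lam}, we see that the term indexed by $Q$ in \eqref{tele} differs from $\E[G_QF'(S)]$ by at most $\Lambda\E[H_Q(y_Q+w_Q)]$. In the same way,
\begin{align*}
|\Cov(G_Q,F'(S))|&=\big|\E\big[(G_Q-\E G_Q)\{F'(S)-F'(S-\tilde Y_Q-\tilde W_Q)\}\big]\big|\\
&\le\Lambda\E[(H_Q+\E H_Q)(y_Q+w_Q)].
\end{align*}
With $\Sigma_Q:=\sum_{Q'\subsetneq Q}(H_{Q'}+\E H_{Q'})$, it follows that
\begin{equation}\label{err}
|\E[SF(S)-vF'(S)]|\le2\Lambda\sum_Q\big(\E[a_Qy_Q^2]+\E H_Q\,\E y_Q+\E[a_Q\Sigma_Q]\big).
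\end{equation}

We show that each of the three terms is at most $C\Gamma V^{1-\delta/3}$, where $V=|Q|$. Up to constants, $a_Q$ satisfies \eqref{Z}. By Lemma \ref{block}, $\E y_Q^2\le CV$, and $y_Q\le3V^{1/2+\delta/3}+y_Q'$ with $\|y_Q'\|_3^3\le C\Gamma V$. Therefore
\begin{equation}\label{ay}
\E[a_Qy_Q^2]\le18V^{1+2\delta/3}\E a_Q+2\|a_Q\|_3\|y_Q'\|_3^2\le C\Gamma V^{1-\delta/3}.
\end{equation}
The second term is at most $(\E a_Q\,\E[a_Qy_Q^2]\,\E y_Q^2)^{1/2}$, which obeys the same bound. For the third, note that $\E H_Q\le\|a_Q\|_2\|y_Q\|_2\le CV^{1-\delta/2}$ for every $Q$, whence $\E\Sigma_Q\le CV$. Also $H_Q$ is $\F(11Q)$-measurable and $H_Q^{3/2}\le a_Qy_Q^2$. So coloring, \eqref{R3} and \eqref{ay} give $\|\Sigma_Q-\E\Sigma_Q\|_{3/2}\le C(\Gamma V)^{2/3}$. Thus
\[
\E[a_Q\Sigma_Q]\le CV\E a_Q+C\|a_Q\|_3(\Gamma V)^{2/3}\le C\Gamma V^{1-\delta/3}.
\]
At level $k$, $a_Q$ vanishes for all but $C\la/V_k$ cubes. Hence the sum in \eqref{err} is at most $C\Gamma\la$.

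For a $1$-Lipschitz function $\varphi$, the equation $vF'(w)-wF(w)=\varphi(w)-\E\varphi(\sqrt v\NN)$ has a solution with $\|F''\|_\infty\le2/v$ \cite[Lemma 2.4]{CGS}. This gives the last assertion.
\end{proof}

The third lemma is a concentration variant of Mattner's observation.

\begin{lemm}\label{coll}
Let $s,h>0$, suppose $d_W(X,s\NN)\le\rho$, and put $p_i:=P[ih\le X<(i+1)h]$. Then $\sum_{i\in\Z}p_i^2\le(4h+16\rho)/s$.
\end{lemm}

\begin{proof}
Couple $X$ and $\NN$ so that $\E|X-s\NN|\le\rho$, and let $E_i$ be the event defining $p_i$. The indices with $p_i\le4h/s$ contribute at most $4h/s$. For any other $i$, put $r=sp_i/8$. The density of $s\NN$ is at most $1/s$, so
\[
P[E_i,\ |X-s\NN|\le r]\le(h+2r)/s\le p_i/2.
\]
Hence $\E[|X-s\NN|\1_{E_i}]\ge sp_i^2/16$. Now sum over these $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dyadic}]
We begin with \eqref{conc}. Let $\G:=\F(11b\cup11b')$. For $e\in\D_n$, let $S_e:=\sum_{Q\subset3e}Z_Q$. This contains every term of $S$ that depends on the elements in $e$. Let $S_e'$ be its value after those elements are independently resampled, and put $D_e:=S_e-S_e'$. The Efron--Stein inequality \cite{St} states that $\sum_e\E D_e^2\ge2v$, and Lemma \ref{block} gives $\E D_e^2\le CV_n\le Cc_1v$.

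Split $\D_n$ into $5^d$ classes within which the cubes $5e$ are disjoint. One class has $\sum\E D_e^2\ge2v/5^d$. Delete from it the at most $2\cdot15^d$ cubes $e$ for which $5e$ meets $11b\cup11b'$. If $c_1$ is small, what remains contains four disjoint finite families $\BB_1,\dots,\BB_4$, each with $\sum_{e\in\BB_j}\E D_e^2\ge v/5^{d+1}$. Let $\BB$ be their union. The variables $D_e$, $e\in\BB$, are independent. Let $\phi_j$ be the characteristic function of $D^{(j)}:=\sum_{e\in\BB_j}D_e$.

Given all elements outside the cubes of $\BB$, the variables $S_e$, $e\in\BB$, are independent and $S-\sum_{e\in\BB}S_e$ is constant. The variables $\chi_e(t):=|\E[\exp(itS_e)\mid\F(5e\setminus e)]|$, $e\in\BB$, are independent of each other and of $\G$, and $\E\chi_e(t)^2=\E\exp(itD_e)$. Therefore $\phi_j\ge0$ and
\begin{equation}\label{cf}
|\E[\exp(itS)\mid\G]|\le\prod_{e\in\BB}\E\chi_e(t)\le\prod_{j=1}^4\phi_j(t)^{1/2}\le\frac14\sum_{j=1}^4\phi_j(t)^2.
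\end{equation}

Now $D^{(j)}=\sum_Q(Z_Q-Z_Q')$, where $Z_Q'$ is computed after resampling in all cubes of $\BB_j$. This sum satisfies the assumptions of this subsection with $8K_0$ in place of $K_0$, each unit cube carrying a pair of elements. Its variance $s_j^2$ is at least $v/5^{d+1}$. So Lemma \ref{stein} gives $d_W(D^{(j)},s_j\NN)\le CL\sqrt v$.

The Fej\'er kernel $\Psi(x):=\int_{-1}^1(1-|t|)\exp(itx)\,dt$ satisfies $\frac12\1\{|x|\le1\}\le\Psi(x)\le C/(1+x^2)$. Let $\bar D^{(j)}$ be an independent copy of $D^{(j)}$. By \eqref{cf},
\[
P[|S-z|\le h\mid\G]\le\frac12\sum_{j=1}^4\int_{-1}^1(1-|t|)\phi_j(t/h)^2\,dt
=\frac12\sum_{j=1}^4\E\Psi\Big(\frac{D^{(j)}-\bar D^{(j)}}h\Big).
\]
With $p_i$ as in Lemma \ref{coll} for $X=D^{(j)}$, the last expectation is at most
\[
C\sum_{i,i'}\frac{p_ip_{i'}}{1+(i-i')^2}\le C\sum_ip_i^2\le C(h/\sqrt v+L).
\]
This proves \eqref{conc}.

For \eqref{kol}, let $F_z$ be the bounded solution of
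\[
vF_z'(w)-wF_z(w)=\1\{w\le z\}-\Phi(z/\sqrt v),
\]
with $F_z'(z)$ defined by the equation. By \cite[Lemma 2.3]{CGS}, $|F_z|\le v^{-1/2}$, and $wF_z(w)$ is increasing with values in $[-1,1]$. So $F_z'$ has total variation at most $3/v$. Let $h:=L\sqrt v$, let $\Theta$ be an independent uniform variable on $[-h,h]$, and put $F(w):=\E F_z(w+\Theta)$. By \eqref{conc}, the conditional density of $S+\Theta$ given $\F(11b)$ is at most $Cv^{-1/2}$. The left side of \eqref{Lam} is therefore at most
\[
Cv^{-1/2}\int|F_z'(w+t)-F_z'(w+t')|\,dw\le Cv^{-3/2}|t-t'|.
\]
Lemma \ref{stein} now gives
\[
|P[S+\Theta\le z]-\Phi(z/\sqrt v)|\le|\E[vF'(S)-SF(S)]|+\E|\Theta F_z(S+\Theta)|\le CL.
\]
Since $|\Theta|\le L\sqrt v$, \eqref{kol} follows.
\end{proof}

\subsection{Auxiliary lemmas}

Assume the hypotheses of Theorem \ref{main}. Constants may now depend on the quantities listed there. Since $q^*(p,dp/2)=p>q$, we may lower $\gamma$ if necessary and assume that
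\[
g:=\gamma/d\le p/2.
\]
Put $u:=g(1-1/p)$, so that $1+2u\le p$. We claim that $q<1+2u$. By \eqref{qstar},
\[
(p+1)(1+2u-q^*)=\begin{cases}2u-1,&g\le1,\\ 1-2g/p,&g\ge1.\end{cases}
\]
For $g\le1$, the inequality $q^*>2$ is equivalent to $u>1/2$. So $q\le q^*<1+2u$ unless $g=p/2$, and in that case $q<p=1+2u$. Fix $\nu$ with
\[
2<q<\nu<1+2u\le p.
\]

Let $\eta:=\la^{1/d}\Po_\la$, whose spatial intensity is at most $\|\kappa\|_\infty$, and let $A':=\la^{1/d}A_\la$. Suppressing marks, write
\[
\zeta(x;\X):=f(\la^{-1/d}x)\,\xi_\la(\la^{-1/d}x;\la^{-1/d}\X),
\]
so that $T:=T_\la=\sum_{x\in\eta\cap A'}\zeta(x;\eta)$. Say that a marked point $x\in A'$ is {\em settled at step} $k$ if, with $B=B_{2^k}(x)$,
\[
\zeta(x;(\eta\cap B)\cup\X)=\zeta(x;\eta\cap B)
\]
for almost every $\X$ under the law of $\eta\setminus B$. By Fubini's theorem, this is a measurable property of $x$ and $\eta\cap B$. It holds if the radius of stabilization is at most $2^k$, and also if $2^k\ge\la^{1/d}\diam A$. Let $\ell(x)$ be the first step $k\ge0$ at which $x$ is settled. By the Mecke formula and the independence of $\eta\cap B$ and $\eta\setminus B$, almost surely
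\[
\zeta(x;\eta)=\zeta\big(x;\eta\cap B_{2^{\ell(x)}}(x)\big)\qquad\text{for all }x\in\eta\cap A'.
\]

Attach to each unit cube the restriction of $\eta$ to it. For $Q\in\D_k$, with all sums over $x\in\eta\cap A'\cap Q$, define
\[
X_Q:=\sum_x\zeta(x;\eta)\1\{\ell(x)=k\},\qquad N_Q:=\sum_x\1\{\ell(x)\ge k\},\qquad\Xi_Q:=\sum_x|\zeta(x;\eta)|^p.
\]
Then $T=\sum_QX_Q$, and up to null sets $X_Q$ and $N_Q$ are $\F(3Q)$-measurable. The variable $X_Q$ vanishes unless $Q$ meets $\la^{1/d}A$ and $|Q|\le C\la$. There are at most $C\la/V_k$ such cubes at level $k$, so summing over these cubes gives
\begin{equation}\label{sum}
\sum_Q|Q|^{1-\delta}\le C_\delta\la\qquad(\delta>0).
\end{equation}
The Mecke formula, \eqref{stab}, \eqref{mom} and H\"older's inequality give
\begin{equation}\label{basic}
\E N_Q\le C|Q|^{1-g},\qquad\E\Xi_Q\le C|Q|,\qquad|X_Q|\le N_Q^{1-1/p}\,\Xi_Q^{1/p}.
\end{equation}

\begin{lemm}\label{count}
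For every $\theta\ge1$ and $\eps>0$,
\[
\E N_Q^\theta\le C_{\theta,\eps}|Q|^{1-g+(1-g)_+(\theta-1)+\eps}.
\]
\end{lemm}

\begin{proof}
We first show that for all $s\ge1$ and $\eps>0$,
\begin{equation}\label{Ns}
n_k:=\sup_{Q\in\D_k}\|N_Q\|_s\le C_{s,\eps}V_k^{(1-g)_++\eps}.
\end{equation}
We may assume $s\ge2/\eps$. For $1\le j\le k$ and $Q\in\D_k$, the variable $N_Q$ is at most the sum of $N_{Q'}$ over the $V_j$ cubes $Q'\subset Q$ of level $k-j$. By coloring, \eqref{R2} and \eqref{basic},
\[
n_k\le C_sV_j^{\,g}V_k^{1-g}+C_sV_j^{1/s}n_{k-j},
\]
where $C_s$ does not depend on $j$. Fix $j$ so large that $C_sV_j^{1/s}\le V_j^\eps/2$. Then \eqref{Ns} follows by induction on $k$. The initial cases $k<j$ hold because $N_Q$ is dominated by a Poisson variable of bounded mean.

If $g\le1$, the lemma follows from \eqref{Ns} with $s=\theta$. If $g>1$, then for any $s>0$,
\[
\E N_Q^\theta\le|Q|^{2\eps(\theta-1)}\E N_Q+|Q|^{-2\eps s}\E N_Q^{\theta+s}
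\le C|Q|^{1-g+2\eps\theta}+C|Q|^{\eps(\theta-s)}.
\]
Take $s$ large and rename $\eps$.
\end{proof}

\begin{lemm}\label{Xmom}
There is $\delta\in(0,1]$ such that for all $Q$ and $1\le s\le\nu$,
\[
\E|X_Q|^s\le C|Q|^{1-\delta-(\nu-s)/2}.
\]
\end{lemm}

\begin{proof}
The exponent is affine in $s$, so by H\"older's inequality it suffices to treat $s=1$ and $s=\nu$. By \eqref{basic},
\[
\E|X_Q|\le(\E N_Q)^{1-1/p}(\E\Xi_Q)^{1/p}\le C|Q|^{1-u},
\]
and $u>(\nu-1)/2$. Next, with $\theta=\nu(p-1)/(p-\nu)$, Lemma \ref{count} gives
\[
\E|X_Q|^\nu\le(\E N_Q^\theta)^{1-\nu/p}(\E\Xi_Q)^{\nu/p}\le C|Q|^{\omega+\eps},
\]
where $\omega:=1-g(1-\nu/p)+(1-g)_+(\nu-1)$. If $g\ge1$, then $\omega<1$ because $\nu<p$. If $g<1$, then $\omega=\nu(1-u)<(1+2u)(1-u)<1$ because $1/2<u<1$. Choose $\eps$ and $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\sigma^2:=\Var T$ and $L_0:=\la\sigma^{-q}$. Coloring and Lemma \ref{Xmom} with $s=2$ show that
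\begin{equation}\label{varup}
\sigma^2\le C\la.
\end{equation}
We may assume that $L_0$ is below a small constant of our choice, since otherwise \eqref{rate} is trivial. As $\la\ge1$, this makes $\sigma$ large.

\medskip\noindent{\em Step 1: truncation.}
For $|Q|\le\sigma^2$, let $Z_Q$ be the centered version of $X_Q\1\{|X_Q|\le\sigma\}$. Put $\Gamma:=\sigma^{3-q}\ge1$. By Lemma \ref{Xmom},
\[
\E|Z_Q|\le C|Q|^{(3-q)/2-\delta}\le C\Gamma|Q|^{-\delta},\qquad
\E|Z_Q|^3\le C\sigma^{3-q}\E|X_Q|^q\le C\Gamma|Q|^{1-\delta},
\]
and $\E Z_Q^2\le C|Q|^{1-\delta}$. So \eqref{Z} holds with a constant $K_0$. Let $c_1$ be the corresponding constant in Proposition \ref{dyadic}, and let $n$ be the largest integer with $V_n\le c_1\sigma^2/2$. Let $S$ be the sum of the $Z_Q$ of level at most $n$, and let $v:=\Var S$.

Put $\hat X_Q:=X_Q\1\{|X_Q|>\sigma\}$ at levels up to $n$, and $\hat X_Q:=X_Q$ at higher levels. With $\hat T:=\sum_Q\hat X_Q$ we have
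\begin{equation}\label{split}
T-\E T=S+\hat T-\E\hat T.
\end{equation}

\medskip\noindent{\em Step 2: means and variances.}
Let $\bar V=\bar V_Q:=\max(|Q|,\sigma^2)$. Lemma \ref{Xmom}, used with exponent $\nu$ at levels up to $n$ and with exponent $s$ at higher levels, gives
\[
\E|\hat X_Q|^s\le C|Q|^{1-\delta}\bar V^{-(\nu-s)/2},\qquad s=1,2.
\]
By \eqref{sum} and coloring,
\begin{equation}\label{hat}
|\E\hat T|\le C\sigma L_0,\qquad\Var\hat T\le C\sigma^2L_0.
\end{equation}
Next, $\Cov(\hat X_Q,S)=\E[\hat X_QS^Q]$, where $S^Q$ is the sum of the terms $Z_{Q'}$ of $S$ with $3Q'\cap3Q\ne\emptyset$. These cubes $Q'$ lie in a cube of volume $C\bar V$, and $|Z_{Q'}|\le2\bar V^{1/2}$. So coloring and \eqref{R1} give $\|S^Q\|_s\le C_s\bar V^{1/2}$ for all $s\ge2$. Let $t:=\bar V^{(1+\nu-q)/2}$. Taking $s$ large gives $\|S^Q\1\{|S^Q|>t\}\|_2\le C/\bar V$, and therefore
\[
\E|\hat X_QS^Q|\le t\,\E|\hat X_Q|+C\|\hat X_Q\|_2/\bar V\le C|Q|^{1-\delta}\bar V^{1-q/2}.
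\]
By \eqref{sum}, $|\Cov(\hat T,S)|\le C\sigma^2L_0$. Together with \eqref{split} and \eqref{hat}, this gives $|v/\sigma^2-1|\le CL_0$.

Since $L_0$ is small, $v\ge\sigma^2/2$. Thus Proposition \ref{dyadic} applies, with $L\le CL_0$, and
\begin{equation}\label{Skol}
\sup_z|P[S\le z]-\Phi(z/\sigma)|\le CL_0.
\end{equation}
Moreover, suppose $W$ is a sum of nonnegative variables, each measurable with respect to $\F(3b\cup3b')$ for some $b,b'\in\D_n$. Then \eqref{conc} gives
\begin{equation}\label{weight}
\E[W\1\{|S-z|\le h\}]\le C(h/\sigma+L_0)\,\E W.
\end{equation}

\medskip\noindent{\em Step 3: points with very large radius.}
Let $T'$ be the sum of the scores of the points with $\ell(x)>n$. By Lemma \ref{Xmom} and \eqref{sum},
\begin{equation}\label{rare}
P[\hat T\ne T']\le\sigma^{-q}\sum_Q\E|X_Q|^q\le CL_0.
\end{equation}
The events $\{S+T'\le z\}$ and $\{S\le z\}$ can differ only when $T'\ne0$ and $|S-z|\le|T'|$. In view of \eqref{split}--\eqref{Skol} and \eqref{rare}, it remains to prove that, uniformly in $z$,
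\begin{equation}\label{goal}
P[T'\ne0,\ |S-z|\le|T'|]\le CL_0.
\end{equation}

Put $N:=\sum_{b\in\D_n}N_b$ and $\Xi:=\sum_{b\in\D_n}\Xi_b$, and let
\[
m:=\la\sigma^{-2g},\qquad M:=\max(1,m).
\]
Then $\E N\le Cm$, $\E\Xi\le C\la$ and $|T'|\le N^{1-1/p}\Xi^{1/p}$. So for any $h>0$,
\begin{equation}\label{big}
P[|T'|>h\max(N,M)]\le P[\Xi>h^pM]\le C\la/(h^pM).
\end{equation}
We claim that
\begin{equation}\label{small}
P[N\ge1,\ |S-z|\le h\max(N,M)]\le C(mh/\sigma+L_0).
\end{equation}
For the part of this event on which $N\le M$, apply \eqref{weight} with $W=1$ if $m\ge1$, and with $W=N$ if $m<1$.

For the remaining part, let $N^{(2)}$ be the sum of $N_bN_{b'}$ over ordered pairs with $3b\cap3b'=\emptyset$. By independence, $\E N^{(2)}\le Cm^2$. Since $N^2\le N^{(2)}+5^dN\max_bN_b$, for every $t>0$ we have
\[
\1\{N>t\}\le W_t:=\sum_b\1\{2\cdot5^dN_b>t\}+2t^{-2}N^{(2)}.
\]
Let $t$ run through $M,2M,4M,\dots$. Then $\sum_tt\,\E W_t\le C\E N+Cm^2/M\le Cm$. Splitting according to $N\in(t,2t]$ and using \eqref{weight}, we get
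\[
P[N>M,\ |S-z|\le hN]\le C\sum_t\Big(\frac{ht}\sigma+L_0\Big)\E W_t\le Cm\Big(\frac h\sigma+\frac{L_0}M\Big).
\]
This proves \eqref{small}.

Finally, choose $h$ with $h^{p+1}=\sigma^{1+2g}/M$. By \eqref{varup}, $M\ge c\sigma^{2(1-g)_+}$. Hence
\[
\frac{mh}\sigma=\frac\la{h^pM}=\la\,\sigma^{-(1+2g)p/(p+1)}M^{-1/(p+1)}\le C\la\sigma^{-q^*}\le CL_0.
\]
Now \eqref{big} and \eqref{small} give \eqref{goal}, and \eqref{rate} follows. The last assertion of the theorem is the case $\gamma=dp/2$. \qed

\subsection{Proof of Theorem \ref{sharp}}

For a fixed $\la$, specifying $\xi$ is the same as specifying $\xi_\la$, and we do the latter. For (a), take $\xi\equiv1$. Then $T_\la$ is Poisson, and its distribution function has a jump of size at least $c\la^{-1/2}$.

For (b) and (c), call a point {\em active} if its mark is at most $\rho$, and {\em passive} otherwise. The number $\rho=\rho(\la)\to0$ is chosen below. Passive points have score $1$. Their number $N_0$ is Poisson with mean $\mu:=\la(1-\rho)$ and is independent of the active points. By the Berry--Esseen theorem, the distribution function of $(N_0-\mu)/\sqrt\mu$ is within $C\la^{-1/2}$ of $\Phi$, with $C$ absolute. In both cases we compare $T_\la$ with its normal approximation at the point $\mu$.

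\medskip\noindent{\em Proof of (b).}
Fix a positive integer $j$. Divide $A$ into $\la$ congruent cubes, and call a cube {\em full} if it contains exactly $j$ active points. Give an active point the score $\sqrt\la/j$ if its cube is full, and $0$ otherwise. Choose $\rho\in(0,1)$ so that
\[
e^{-\rho}\rho^j/j!=j^{p-1}\la^{-p/2}.
\]
An inserted point is active and lies in a full cube with probability $j^p\la^{-p/2}$. So the left side of \eqref{mom} is at most $2$, and we may take $R=\sqrt d$.

We have $T_\la=N_0+\sqrt\la N_1$, where the number $N_1$ of full cubes is binomial with mean $\eps:=j^{p-1}\la^{1-p/2}\to0$. Thus $\Var T_\la\sim\la$, and as $\la\to\infty$,
\begin{align*}
P[T_\la\le\mu]&=\tfrac12-\big(\tfrac12-\Phi(-1)\big)\eps+o(\eps)+O(\la^{-1/2}),\\
\Phi\Big(\frac{\mu-\E T_\la}{(\Var T_\la)^{1/2}}\Big)&=\tfrac12-(2\pi)^{-1/2}\eps+o(\eps).
\end{align*}
The constant in the $O$ term is absolute. Now $\frac12-\Phi(-1)<(2\pi)^{-1/2}$, and $\eps\ge j^{p-1}\la^{-1/2}$ because $p\le3$. So for large $j$, and then large $\la$, we have $\Delta_\la\ge c\eps$ with $c$ absolute. Since $j$ can be arbitrarily large, (b) follows.

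\medskip\noindent{\em Proof of (c).}
If $q^*<2$, increase $\gamma$ until $q^*=2$, which only strengthens \eqref{stab}. So assume $2\le q^*<\min(p,3)$. Then $g:=\gamma/d<p/2$. Take $\rho=\la^{-g}$. The number $N_1$ of active points is Poisson with mean $m:=\la^{1-g}$. For a small constant $\theta\in(0,1)$, put
\[
M:=\max(1,m),\qquad\eps:=\theta\la^{1-q^*/2},\qquad\beta:=\eps/\min(1,m),\qquad w:=\beta\sqrt\la.
\]
From \eqref{qstar} one checks that
\begin{equation}\label{beta}
\beta^{p+1}=\theta^{p+1}M^p\la^{g-p/2}.
\end{equation}
We have $\beta\le\theta$, by $q^*\ge2$ if $g\le1$ and by \eqref{beta} if $g>1$. Also $w\to\infty$, since $q^*<3$. By Stirling's formula, the event $E:=\{\mu-w<N_0\le\mu\}$ satisfies $c\beta\le P[E]\le C\beta$ for large $\la$. Here and below, $c$ and $C$ do not depend on $\theta$.

Give each active point the score $(w/M)\1_E$. Take $R=\sqrt d\,\la^{1/d}$ for an active point and $R=0$ for a passive one. Then \eqref{stab} holds with $K=d^{\gamma/2}$. By \eqref{beta}, the left side of \eqref{mom} is at most $1+C\rho(w/M)^p\beta\le1+C$.

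Now $T_\la=N_0+D$, where $D:=(w/M)N_1\1_E$. By independence,
\[
0\le\E D\le Cw\eps,\qquad\E D^2\le Cw^2\eps,\qquad|\Cov(N_0,D)|\le w\E D.
\]
Hence $|\Var T_\la-\mu|\le C\theta^3\la$, which gives the required variance bounds for small $\theta$. On $E\cap\{N_1\ge M\}$ we have $N_0\le\mu<T_\la$. Also $P[N_1\ge M]\ge c\min(1,m)$. Since $D\ge0$, it follows that
\[
P[T_\la\le\mu]\le\tfrac12+C\la^{-1/2}-c\eps,\qquad
\Phi\Big(\frac{\mu-\E T_\la}{(\Var T_\la)^{1/2}}\Big)\ge\tfrac12-C\theta\eps.
\]
Fix $\theta$ small. As $\la^{-1/2}=o(\eps)$, we get $\Delta_\la\ge c\eps/2$ for large $\la$, which is (c).

\medskip\noindent{\em A single score.}
Suppose $q>2$ violates \eqref{range}. Use (a) if $q>3$, (b) if $p\le q\le3$, and (c) otherwise. This gives examples, at intensities $\la_1'<\la_2'<\cdots$, such that the ratio of $\Delta_\la$ to $\la(\Var T_\la)^{-q/2}$ is at least $i\,4^{id}$ in the $i$th example.

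Put $\la_i:=4^{id}\la_i'$ and $A_{\la_i}:=[4^{-i},2\cdot4^{-i}]^d$, and let $A_\la$ be empty for all other $\la$. These cubes are disjoint. For $x\in A_{\la_i}$, define $\xi$ so that $\xi_{\la_i}$ is the $i$th example, carried to $A_{\la_i}$ by a similarity and ignoring all points outside that cube. Put $\xi=0$ elsewhere. Then \eqref{stab} and \eqref{mom} hold for all $\la$ with one constant, and $T_{\la_i}$ has the same law as the sum in the $i$th example. So \eqref{rate} at $\la=\la_i$ forces $C\ge i$, for every $i$. \qed

\end{document}
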